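# Criticality Beyond Mean Field: Existence and Absence of the Microcanonical Inflection Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative peak in the second derivative of the microcanonical entropy has been proposed as a model-independent, finite-size signature of continuous phase transitions, with mean-field models as benchmarks. We determine rigorously when this peak exists in the Berlin–Kac model with short-range or power-law interactions. On hypercubic lattices it exists in every dimension $d\ge3$, and we obtain its drift and height. For couplings $r^{-d-\sigma}$ it exists if $d/\sigma>3/2$ and is absent if $1<d/\sigma<3/2$, although the transition persists. Three-dimensional short-range models are marginal, and a nonuniversal number decides the outcome. The simple, body-centered and face-centered cubic lattices have the peak. The diamond lattice, in sufficiently flat boxes of fixed shape, has the same critical exponents and no peak near the transition. In contrast, the maximum of the microcanonical specific heat locates the transition in all these models.

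---

A phase transition becomes sharp only in an infinite system, whereas all data come from finite ones. Microcanonical inflection-point analysis (MIPA) [1,2] addresses this by reading transitions from the shape of the finite-size entropy. Its second-order *marker* is an inflection point of the inverse temperature $\beta_N(\varepsilon)$ at which $\gamma_N=\beta_N'$ has a negative local maximum. This maximum was used earlier to define a pseudocritical energy [3].

Di Cairano [4] followed the marker to the thermodynamic singularity in the mean-field spherical model, using its exact density of states [5] and a Landau expansion. He found a drift of order $N^{-1/2}$. He further proposed that the morphology is model independent, and that a second-order transition occurs if and only if the marker is present. Simulations of the mean-field $\phi^4$ model support this picture [6].

In both benchmarks the limiting specific heat jumps. The original Berlin–Kac model [7] and its long-range version [8] are a harder test, because their singularity can be much weaker. The infinite-volume entropy of the nearest-neighbor model is known [9], and so is canonical finite-size scaling [10,11]. These results do not decide whether the marker exists. That question concerns the sign of a third derivative of the finite-size entropy, both inside and outside the critical window.

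In this Letter we determine that sign. We prove the scenario of Ref. [4] for the nearest-neighbor hypercubic model in all dimensions $d\ge3$, identify where it stops being valid, and give a criterion that remains valid beyond that point. Proofs are in the Supplemental Material (SM).

Consider the Hamiltonian

$$
H=\tfrac12|p|^2+\tfrac12\,q\cdot\Lambda q,\qquad |q|^2=N,\qquad q\cdot p=0, \tag{1}
$$

where the symmetric matrix $\Lambda$ has eigenvalues $0=\lambda_0<\lambda_1\le\dots\le\lambda_{N-1}$. Let $\Omega_N(\varepsilon)$ be the density of states at $H=N\varepsilon$, and put

$$
s_N=\frac1N\ln\Omega_N,\qquad \beta_N=s_N',\qquad \gamma_N=s_N'',\qquad c_N=-\beta_N^2/\gamma_N . \tag{2}
$$

We use only two properties of the spectrum, for some exponent $0<\rho\le\infty$.

- **(H1)** For a constant $C$, $\;C^{-1}(j/N)^{1/\rho}\le\lambda_j\le C(j/N)^{1/\rho}$ for $1\le j<N$. The empirical distribution of the $\lambda_j$ converges weakly to a measure $\nu$.
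- **(H2)** If $1<\rho\le2$, there is $A>0$ with $\lambda_j\sim(j/AN)^{1/\rho}$ whenever $j\to\infty$ and $j/N\to0$. If $1<\rho<2$, then $N^{1/\rho}\lambda_j$ also converges for each fixed $j$.

These hold with $\rho=d/\sigma$ for $\Lambda=(-\nabla^2)^{\sigma/2}$ on a periodic hypercubic lattice with $N=L^d$ sites. The case $\sigma=2$ is the nearest-neighbor model, and $0<\sigma<2$ gives ferromagnetic couplings decaying as $r^{-d-\sigma}$. The model of Ref. [4] is the case $\lambda_j=1$ for $j\ge1$, so $\rho=\infty$, with energies shifted by $1/2$.

There is a transition exactly when $\rho>1$. It is continuous and lies at $\varepsilon_c=1/\beta_c$, where $\beta_c=\int d\nu/\lambda$. Below $\varepsilon_c$ one has $\beta_\infty=1/\varepsilon$. For $\rho>1$, define the center $\hat\varepsilon$ and width $\delta$ of the critical window by

$$
\hat\beta=\frac1{\hat\varepsilon}=\frac1N\sum_{j\ge1}\frac1{\lambda_j},\qquad
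D^2=\sum_{j\ge1}\frac1{\lambda_j^2}-\frac{N\hat\beta^2}{2},\qquad
\delta=\frac{2D}{N\hat\beta^2}, \tag{3}
$$

and use the variable $x=(\hat\varepsilon-\varepsilon)/\delta$. Then $\hat\varepsilon\to\varepsilon_c$. The width is of order $N^{1/\rho-1}$ for $\rho<2$, $\sqrt{\ln N/N}$ for $\rho=2$, and $N^{-1/2}$ for $\rho>2$.

Let $g_j$ be independent standard Gaussians. For $\rho<2$, set $u_j=\lim_N(D\lambda_j)^{-1}$ and $Y=\frac12\sum_{j\ge1}u_j(g_j^2-1)$. For $\rho\ge2$, let $Y$ be a centered Gaussian of variance $1/2$. The scaling function is

$$
\Phi(x)=\ln Z(x),\qquad Z(x)=\mathbb E\big[(x-Y)^{-1/2}\,\mathbf 1_{Y<x}\big]. \tag{4}
$$

For Gaussian $Y$ this is, up to a Gaussian factor, the quartic zero-mode integral of Refs. [4,11]. For $\rho<2$ every long-wavelength mode contributes.

**Theorem 1 (critical window).** *Let $\rho>1$. Uniformly for $x$ in compact sets,*

$$
\gamma_N=-\frac1{\varepsilon^2}+\frac{\Phi''(x)+o(1)}{N\delta^2},\qquad
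\gamma_N'=2\beta_c^3+o(1)-\frac{\Phi'''(x)+o(1)}{N\delta^3}. \tag{5}
$$

*The function $\Phi''$ has a maximum $\varphi>0$, attained on a finite set $\mathcal X$. For $\rho\ge2$, this set is a single point $x_G>0$, and $\varphi=\varphi_G<1$.*

The background $-1/\varepsilon^2$ increases with energy, and a marker appears only if critical fluctuations overcome this slope. Their strength $1/(N\delta^3)$ diverges for $\rho>3/2$ and vanishes for $\rho<3/2$. At $\rho=3/2$ the two terms are comparable, and we define

$$
\kappa=\frac{4\beta_c^3}{9\pi^2A^2},\qquad
\psi(x)=\frac{9\pi^2}{32}\,u^3\,\Phi'''(x),\qquad \Psi=\sup_x\psi(x), \tag{6}
$$

where $u=\lim_j j^{2/3}u_j$. We show that $1\le\Psi<\infty$.

**Theorem 2 (existence of the marker).** *Let $\rho>1$. There is a closed interval $J$, independent of $N$ and with $\varepsilon_c$ in its interior, such that the following holds for all large $N$.*

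*(a) If $\rho>3/2$, then $M(N)=\max_J\gamma_N$ is negative and is attained only at interior points $\varepsilon_\star(N)$. They satisfy*

$$
\operatorname{dist}\!\Big(\frac{\hat\varepsilon-\varepsilon_\star}{\delta},\mathcal X\Big)\to0,\qquad
M(N)=-\hat\beta^2+\frac{\varphi+o(1)}{N\delta^2}. \tag{7}
$$

*For $\rho\ge2$ the maximizer is unique and nondegenerate.*

*(b) If $\rho<3/2$, then $\gamma_N'>0$ throughout $J$, so $\beta_N$ has no inflection point there.*

*(c) If $\rho=3/2$ and $\kappa\Psi>2$, there is a marker at $\hat\varepsilon+O(N^{-1/3})$, of height $-\hat\beta^2+O(N^{-1/3})$. If $\rho=3/2$ and $\kappa\Psi<2$, then $\gamma_N'>0$ throughout $J$.*

Three-dimensional nearest-neighbor models fall under (c). For lattices of cubic symmetry, $\Psi$ depends only on the shape of the periodic box, and $\kappa$ only on the lattice. In terms of Watson's integrals [12], $I_1=1.39320\ldots$, $I_2=0.44822\ldots$ and $I_3=0.50546\ldots$, we find:

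| lattice | simple cubic | bcc | fcc | diamond |
|---|---|---|---|---|
| $\kappa$ | $2\pi^2I_3^3\approx2.549$ | $\pi^2I_1^3/8\approx3.336$ | $4\pi^2I_2^3\approx3.555$ | $2\pi^2I_2^3\approx1.777$ |

The first three values exceed $2$, which suffices for a marker. Absence requires more than $\kappa<2$, because finite-size effects can make $\Psi>1$. In Sec. S5 we prove that $\Psi<1.1$ for sufficiently flat boxes.

**Corollary (nonuniversality).** *On the simple cubic, bcc and fcc lattices, in periodic rectangular boxes of any fixed shape, a marker exists at all large sizes and converges to $\varepsilon_c$. For the diamond lattice there is $R_0$ with the following property. For each fixed integer $R\ge R_0$ and all large $L$, the periodic box of $L\times RL\times RL$ cubic cells has no inflection point of $\beta_N$ in an $L$-independent neighborhood of $\varepsilon_c$.*

The four lattices have the same critical exponents, and in boxes of the same shape they have the same function $\Phi$. The equivalence proposed in Ref. [4] therefore fails under either meaning of "second order." If the term means continuous, the diamond lattice has such a transition without a marker. If it is meant in Ehrenfest's sense, the other three lattices have a marker at a third-order transition, since the specific heat has only a kink [9].

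For the nearest-neighbor hypercubic model we obtain the following trajectories, with $G_2=\int\lambda^{-2}d\nu-\beta_c^2/2$.

| | $\varepsilon_c-\varepsilon_\star(N)$ | $\gamma_N(\varepsilon_\star)+\beta_c^2$ |
|---|---|---|
| $d=3$ | $O(N^{-1/3})$ | $O(N^{-1/3})$ |
| $d=4$ | $\sim x_G\,\varepsilon_c^2\sqrt{\ln N/(8\pi^2N)}$ | $\sim8\pi^2\beta_c^4\varphi_G/\ln N$ |
| $d\ge5$ | $\sim2x_G\,\varepsilon_c^2\sqrt{G_2/N}$ | $\to\beta_c^4\varphi_G/(4G_2)$ |

The last row also applies to the mean-field model, where $\beta_c=1$ and $G_2=1/2$. It confirms the drift exponent of Ref. [4]. It also corrects the limiting height reported there, which is $-1+\varphi_G/2$ rather than $-1$.

The background responsible for the failures is removed by dividing $\gamma_N$ by $\beta_N^2$, that is, by passing to the specific heat. The limit $c_\infty$ equals $1$ on the entire ordered phase, so convergence of $c_N$ alone does not locate its maximum. The finite-size correction does.

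**Theorem 3 (a criterion for the whole family).** *Let $\mathcal I\subset(0,\infty)$ be a compact interval. If $\rho>1$ and $\varepsilon_c$ is interior to $\mathcal I$, then $0<c_N<\infty$ on $\mathcal I$ for large $N$. Its maximizers satisfy $\operatorname{dist}(x,\mathcal X)\to0$, and*

$$
\frac1{\max_{\mathcal I}c_N}=1-\frac{\varphi+o(1)}{\beta_c^2N\delta^2}. \tag{8}
$$

*If $\rho\le1$, then $\limsup_N\max_{\mathcal I}c_N<1$.*

Thus a model of the form (1) has a transition if and only if $c_N$ exceeds $1$ somewhere in a fixed compact interval for all large $N$. In that case the location of the maximum converges to $\varepsilon_c$.

In conclusion, the finite-size entropy does encode the transition throughout this family, without reference to an order parameter. Whether $\beta_N$ displays it as an inflection point depends on the strength of the singularity and, in three dimensions, on the lattice. Our statements concern large $N$ and the second-order marker. We do not treat higher-order MIPA signals or the borderline $\kappa\Psi=2$. The constant $R_0$ is not explicit, and the diamond lattice in a cubic box remains undecided.

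---

# Supplemental Material

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The contour method goes back to Berlin and Kac [7] and was used microcanonically in Ref. [9]. Gaussian representations with a separated condensate appear in Ref. [13].

## S1. Exact finite-$N$ entropy derivatives

### 1. Contour representation

Take $N\ge12$ and $\varepsilon>0$. Put $n=N-\frac52$ and $(n)_k=n(n-1)\cdots(n-k+1)$. Integrating out the $N-1$ momenta gives

$$
\Omega_N(\varepsilon)\propto\mathbb E\Big(\varepsilon-\tfrac12\sum_j\lambda_jg_j^2/|g|^2\Big)_+^{(N-3)/2}.
$$

Differentiate $k\le4$ times and set $a=(N-3)/2-k>0$. Then multiply the bracket by $|g|^2/2$, which is a Gamma$(N/2)$ variable independent of $g/|g|$. This multiplies the expectation by $\Gamma(n+1-k)/\Gamma(N/2)$. Now insert

$$
t_+^a=\frac{\Gamma(a+1)}{2\pi i}\int_{\operatorname{Re}\zeta=b}e^{\zeta t}\zeta^{-a-1}d\zeta
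$$

and perform the Gaussian integrals. For $0<b<1/\varepsilon$ all integrals converge absolutely, and

$$
\Omega_N^{(k)}(\varepsilon)=C_N\,(n)_k\int_{\operatorname{Re}\zeta=b}\frac{d\zeta}{2\pi i}\,
\zeta^{k-(N-1)/2}\prod_{j\ge0}\big[1-(\varepsilon-\tfrac12\lambda_j)\zeta\big]^{-1/2}. \tag{S1}
$$

The constant $C_N$ depends on neither $k$ nor $\varepsilon$.

Choose $b$ and $w>0$ by

$$
b=\frac1{N-\frac12}\sum_{j\ge0}\frac1{w+\lambda_j},\qquad \varepsilon=\frac1b-\frac w2 . \tag{S2}
$$

By Cauchy–Schwarz, $d\varepsilon/dw\ge\frac12-\frac1{2N}$, and $\varepsilon\to0$ as $w\to0$. Hence $w\mapsto\varepsilon$ is an increasing bijection of $(0,\infty)$. Since $1/b\ge3w/4$, we have $w\le4\varepsilon$ and $1/(3\varepsilon)\le b<1/\varepsilon$.

### 2. Reduction to a sum of independent variables

Let $r_j=1/[b(w+\lambda_j)]$, so that $\sum_jr_j=N-\frac12$. Define $a_j=2r_j-1$ for $0\le j<N$, and add $N-1$ further coefficients equal to $-1$. These $2N-1$ coefficients sum to zero. With $\zeta=b(1+z)$, the $k=0$ integrand of (S1) is therefore proportional to

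$$
\prod_j(1-a_jz)^{-1/2}=\mathbb E\,e^{zX},\qquad X=\tfrac12\sum_ja_j(g_j^2-1). \tag{S3}
$$

Let $f$ be the density of $X$, and set

$$
\ell_k=(-1)^k(\ln f)^{(k)}(0),\qquad m=1+\ell_1 .
$$

By Fourier inversion, the normalized contour moments are $\langle z^k\rangle=(-1)^kf^{(k)}(0)/f(0)$. Their cumulants are the $\ell_k$. Equation (S1) reads $\Omega_N^{(k)}/\Omega_N=(n)_kb^k\langle(1+z)^k\rangle$. Passing to logarithmic derivatives gives the exact identities

$$
\begin{aligned}
N\beta_N/b&=nm,\\
N\gamma_N/b^2&=(n)_2\ell_2-nm^2,\\
N\gamma_N'/b^3&=(n)_3\ell_3-6(n)_2\ell_2m+2nm^3,\\
N\gamma_N''/b^4&=(n)_4\ell_4-12(n)_3\ell_3m-6(2n-3)(n)_2\ell_2^2+36(n)_2\ell_2m^2-6nm^4 .
\end{aligned}\tag{S4}
$$

In particular,

$$
\frac1{c_N}=\frac Nn\Big[1-(n-1)\frac{\ell_2}{m^2}\Big]. \tag{S5}
$$

## S2. Two local limit lemmas

In this section $X$ runs through any sequence of variables $\frac12\sum_ja_j(g_j^2-1)$ with real square-summable coefficients. Put $B^2=\operatorname{Var}X=\frac12\sum a_j^2$ and $\alpha=\max|a_j|/B$. Concavity of the logarithm gives

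$$
|\mathbb E\,e^{itX/B}|=\prod_j\big(1+a_j^2t^2/B^2\big)^{-1/4}\le(1+\alpha^2t^2)^{-1/(2\alpha^2)}. \tag{S6}
$$

The right side increases with $\alpha$.

### 1. No dominant mode

The first lemma is an Edgeworth expansion [14] with a relative error bound.

**Lemma 1.** *If $\alpha\to0$, then*

$$
B\ell_1\to0,\qquad B^2\ell_2\to-1,\qquad B^6\ell_3=-\sum a_j^3+o\Big(\sum|a_j|^3\Big).
$$

*Proof.* Let $\tau=\sum a_j^3/B^3$ and $\bar\tau=\sum|a_j|^3/B^3$. Then $\alpha^3\le\bar\tau\le2\alpha$ and $\sum a_j^4/B^4\le\alpha\bar\tau$. For $|t|\le\alpha^{-1/3}$, expanding the logarithm of the characteristic function gives

$$
\mathbb E\,e^{itX/B}=e^{-t^2/2}\Big[1+\tfrac16\tau(it)^3+O\big(\alpha\bar\tau(t^4+t^6)\big)\Big].
$$

By (S6), the range $|t|>\alpha^{-1/3}$ contributes less than any power of $\alpha$ to the inversion integrals for the density and its first three derivatives. In particular, it contributes $O(\alpha\bar\tau)$. The density of $X/B$ is therefore

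$$
(2\pi)^{-1/2}e^{-\xi^2/2}\big[1+\tfrac16\tau(\xi^3-3\xi)\big]+O(\alpha\bar\tau)
$$

in the $C^3$ norm. Take logarithmic derivatives at $\xi=0$ and use $\tau^2\le2\alpha\bar\tau$. ∎

### 2. A distinguished mode

**Lemma 2.** *Let $X/\Delta=\frac a2(g_0^2-1)+W$, where $\Delta>0$ and $W=\frac12\sum_{j\ge1}\omega_j(g_j^2-1)$. Assume one of the following:*

- *(i) $\max|\omega_j|\to0$, and $\operatorname{Var}W$ has a finite positive limit.*
- *(ii) $(\omega_j)$ converges in $\ell^2$ to a sequence with infinitely many nonzero terms.*

*Let $W_\infty$ be the limit in law of $W$, which is Gaussian in case (i).*

*(A) If $a\to a_\infty\in(0,\infty)$, the density of $X/\Delta$ converges uniformly, with each derivative, to that of $\frac{a_\infty}2(g_0^2-1)+W_\infty$. The limit is positive at $0$.*

*(B) If $a\to\infty$, then $(a\Delta)^k\ell_k\to2,\,2,\,8$ for $k=1,2,3$, respectively.*

*Proof.* Fix $h_0>0$ with $h_0\max|\omega_j|\le\frac12$. For $0\le h\le h_0$ and each $p$, eventually

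$$
|\mathbb E\,e^{(h+it)W}|\le C\prod_j\big(1+\tfrac49\omega_j^2t^2\big)^{-1/4}\le C_p(1+|t|)^{-p}. \tag{S7}
$$

The last step follows from (S6) in case (i). In case (ii), keep $2p$ factors whose coefficients have nonzero limits.

The convergence in (A) now follows from Fourier inversion and dominated convergence. For positivity, note that the first summand has positive density on $(-a_\infty/2,\infty)$. Also $\mathbb P(W_\infty<a_\infty/2)>0$, because $W_\infty$ is centered.

For (B), write $X/(a\Delta)=\frac12(g_0^2-1)+W/a$. The first term has density $f_0(\xi)\propto(\xi+\frac12)^{-1/2}e^{-\xi}$ on $\xi>-\frac12$. Choose a smooth cutoff $\chi$ equal to $0$ below $-\frac14$ and to $1$ above $-\frac18$.

The function $\chi f_0$ has bounded derivatives. Its contribution to the $k$th derivative of the convolution at $0$ is $\mathbb E(\chi f_0)^{(k)}(-W/a)$, which tends to $f_0^{(k)}(0)$.

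The contribution of $(1-\chi)f_0$ is bounded by the supremum, over $\xi\ge\frac18$, of the modulus of the $k$th derivative of the density of $W/a$. Shifting the inversion contour for $W$ by $h_0$ and using (S7) bounds this by $Ca^{k+1}e^{-h_0a/8}\to0$.

Finally, the first three derivatives of $\ln f_0$ at $0$ are $-2$, $2$ and $-8$. ∎

## S3. The three energy regimes

Assume $\rho>1$ in subsections 1–3. Cauchy–Schwarz gives

$$
D^2\ge\tfrac12\sum_{j\ge1}\lambda_j^{-2}\ge\tfrac12N\hat\beta^2,\qquad\text{hence}\qquad \hat\beta^2N\delta^2\ge2. \tag{S8}
$$

By (H1), $\hat\beta\to\beta_c$, and $D^2\asymp N^{2/\rho}$, $N\ln N$ or $N$ according as $\rho<2$, $\rho=2$ or $\rho>2$. In all cases $D=o(N)$. Put

$$
y=wD,\qquad \Delta=\frac{2D}b,\qquad u_{j,N}=\frac1{D\lambda_j},\qquad \tilde u_j=\frac{u_{j,N}}{1+yu_{j,N}} .
$$

Then $\sum_ju_{j,N}^2=1+N\hat\beta^2/(2D^2)\in[1,2]$. For $\rho\ge2$ we have $\max_ju_{j,N}\to0$. For $\rho<2$, (H1) and (H2) give $u_{j,N}\to u_j\asymp j^{-1/\rho}$ in $\ell^2$, and $N/D^2\to0$.

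Consider any sequence $N\to\infty$ with energies in a compact subset of $(0,\infty)$. Along a subsequence, $y$ tends to a positive number, to $0$, or to $\infty$. We call these the critical, ordered and disordered regimes, and we pass to further subsequences when needed.

The variable (S3) has the form in Lemma 2 with $a=1/y-b/(2D)$. The $\omega_j$ are the numbers $\tilde u_j-b/(2D)$, together with $N-1$ copies of $-b/(2D)$. Suppose $y$ is bounded. For $\rho<2$, condition (ii) holds. For $\rho\ge2$, condition (i) holds, because $\frac12\sum\tilde u_j^2\le\sum\omega_j^2\le C$.

### 1. Critical regime

Equation (S2) gives

$$
(N-\tfrac12)b-N\hat\beta=D\Big[\frac1y-y\sum_ju_{j,N}\tilde u_j\Big].
$$

Thus $b\to\beta_c$, and

$$
x=\frac1{2y}-\frac y2\sum_ju_{j,N}\tilde u_j+\frac{yN\hat\beta^2}{4D^2}+o(1).
$$

Writing $y$ also for the limit, we obtain

$$
x\to x(y)=\begin{cases}\dfrac1{2y}-\dfrac12\displaystyle\sum_j\frac{yu_j^2}{1+yu_j},&\rho<2,\\[3mm] \dfrac1{2y}-\dfrac y2,&\rho\ge2.\end{cases} \tag{S9}
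$$

This is a decreasing bijection from $(0,\infty)$ to $\mathbb R$; for $\rho<2$ we use $\sum u_j=\infty$. At finite $N$, $x$ is also decreasing in $y$. Hence the critical, ordered and disordered regimes correspond to $x$ converging, $x\to+\infty$ and $x\to-\infty$.

For $\rho\ge2$, (S2) also gives

$$
\sum\omega_j^2=\sum\tilde u_j^2-\frac{Nb^2}{2D^2}+\frac b{yD}\to1 .
$$

So in both cases $W_\infty$ has the law of $Y$ tilted by $e^{-yY}$ and then centered.

Now $Z$ is the convolution of the law of $Y$ with $t^{-1/2}\mathbf 1_{t>0}$. Tilting the latter by $e^{-yt}$ gives the law of $g_0^2/(2y)$. The two tilted means add up to $x(y)$. The limiting density of $X/\Delta$ at $\xi$ is therefore proportional to $e^{-y\xi}Z(x(y)+\xi)$. Lemma 2(A) shows that $Z>0$ on $\mathbb R$, and that

$$
\ell_1=O(1/D),\qquad \Delta^k\ell_k\to(-1)^k\Phi^{(k)}(x(y))\quad(k\ge2). \tag{S10}
$$

### 2. Ordered regime

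Here $a_0=a\Delta\sim\Delta/y\gg D$. Lemma 2(B) gives

$$
m\to1,\qquad \ell_2\sim2y^2/\Delta^2 . \tag{S11}
$$

With $t=N/a_0$, it also gives

$$
N\gamma_N'/b^3=(8+o(1))t^3-(12+o(1))t^2+(2+o(1))N .
$$

Since $7t^3-13t^2$ is bounded below for $t\ge0$, eventually

$$
\gamma_N'>0 . \tag{S12}
$$

If $\rho=3/2$, then $t^3=o(N)$, so $\gamma_N'/b^3\to2$.

### 3. Disordered regime

Let $P_k=N^{-1}\sum_{j\ge0}r_j^k$ and $Q=2P_2-1$. Jensen's inequality gives $P_k\ge1-O(1/N)$, so $Q\asymp P_2$. Direct expansion gives

$$
B^2=NQ+\tfrac12,\qquad \sum a_j^3=N(8P_3-12P_2+4)-2,\qquad \sum|a_j|^3\lesssim NP_3 .
$$

Moreover $\max|a_j|\le4r_0$, so

$$
\alpha^{-2}\gtrsim\sum_{j\ge1}\Big(\frac{r_j}{r_0}\Big)^2=\sum_{j\ge1}\Big(\frac{yu_{j,N}}{1+yu_{j,N}}\Big)^2 .
$$

This tends to infinity. For $\rho<2$, each fixed term tends to $1$. For $\rho\ge2$, the sum increases with $y$, and its lower limit at any fixed $y_0$ is at least $y_0^2$.

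Lemma 1 therefore applies. It gives $m\to1$ and $\ell_2<0$, and (S4) becomes

$$
\frac{\gamma_N}{b^2}=-1-\frac1Q+o(1),\qquad
\frac{\gamma_N'}{b^3}=2+\frac6Q-\frac{8P_3-12P_2+4}{Q^3}+o\Big(1+\frac{P_3}{P_2^3}\Big). \tag{S13}
$$

Now suppose also that $\varepsilon\to\varepsilon_c$. Let $G(w)=\int d\nu/(w+\lambda)$. The function $1/G(w)-w/2$ increases strictly from $\varepsilon_c$, so (S2) forces $w\to0$ and $b\to\beta_c$. For $\rho\le2$ we have $\int\lambda^{-2}d\nu=\infty$, hence $P_2\to\infty$ and

$$
\gamma_N'/b^3=2+o(1)-(1+o(1))\,P_3/P_2^3 .
$$

We estimate the $P_k$ case by case.

- For $1<\rho<2$, $y\to\infty$ means $Nw^\rho\to\infty$. Then (H1) gives $P_k\asymp w^{\rho-k}$ for $k=2,3$. Thus $P_3/P_2^3\asymp w^{3-2\rho}$.
- For $\rho=3/2$, (H2) and dominated convergence sharpen this to $b^kP_k\sim Aw^{3/2-k}\int_0^\infty(1+t^{2/3})^{-k}dt$. The integrals equal $3\pi/4$ and $3\pi/16$ for $k=2,3$. Hence $P_3/P_2^3\to\kappa$.
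- For $\rho=2$, at least $Nw^2$ eigenvalues are at most $Cw$, so $P_3\gtrsim1/w$. The nonzero modes contribute $O(\ln(1/w))$ to $P_2$. The zero mode contributes $O(1/(Nw^2))=O(\ln N/y^2)$, which is also $O(\ln(1/w))$ whether $Nw^2\ge1$ or $Nw^2<1$. Hence $P_3/P_2^3\to\infty$.
- For $\rho>2$, $P_2$ is bounded, since $1/(Nw^2)\asymp y^{-2}$.

Consequently, in the disordered regime with $\varepsilon\to\varepsilon_c$,

$$
\gamma_N'\to\begin{cases}2\beta_c^3,&1<\rho<3/2,\\ (2-\kappa)\beta_c^3,&\rho=3/2,\\ -\infty,&3/2<\rho\le2,\end{cases}
\qquad\text{and}\qquad \limsup\gamma_N<-\beta_c^2\ \text{ if }\rho>2. \tag{S14}
$$

### 4. Thermodynamic limit

For $\rho>1$ we found $m\to1$ in every regime, so $\beta_N-b\to0$. Fix $\varepsilon$. If $w\to0$, then $b\to1/\varepsilon$, and Fatou's lemma in (S2) gives $1/\varepsilon\ge\int d\nu/\lambda$. If $w$ has a positive limit, that limit solves $\varepsilon=1/G(w)-w/2$. We recover the known result:

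$$
\beta_\infty=1/\varepsilon\quad(\varepsilon\le\varepsilon_c),\qquad \beta_\infty=G(w)<1/\varepsilon\quad(\varepsilon>\varepsilon_c).
$$

This function is continuous and is not analytic at $\varepsilon_c$.

For $\rho\le1$ we have $\int d\nu/\lambda=\infty$, so $w$ stays bounded away from zero on compact energy intervals. All $r_j$ are then of order one. Lemma 1 and (S13) hold with $Q$ bounded, and $\beta_\infty=G(w)$ is analytic on $(0,\infty)$.

## S4. Proofs of the theorems

### 1. The scaling function: Theorem 1

Insert (S10) into (S4). We have $Nb/\Delta\sim1/\delta$, $bm=1/\varepsilon+O(1/D)$, and $1/D=o(1/(N\delta^2))$. This gives (5) along every sequence with convergent $x$, hence uniformly on compact sets. For $\rho\ge2$ we have $N\delta^4\to0$, and the last line of (S4) gives in the same way

$$
N\delta^4\gamma_N''\to\Phi''''(x). \tag{S15}
$$

The Fourier transform of $e^{-yx}Z(x)$ decays faster than any exponential. This is clear for Gaussian $Y$. For $\rho<2$, the number of coefficients exceeding $1/|t|$ is of order $|t|^\rho$, so the decay is at least $e^{-c|t|^\rho}$. Thus $\Phi$ is real analytic.

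The tails of $\Phi$ follow by a diagonal argument. Given $y_i\to0$ or $y_i\to\infty$, choose $N_i$ so large that (S10) holds at $y_i$ to any prescribed accuracy and $\varepsilon\to\varepsilon_c$. The resulting sequence lies in the ordered or the disordered regime. From (S11) we get $\Phi''(x(y))\sim2y^2$ as $y\to0$. From $\ell_2<0$ we get $\Phi''(x(y))\le0$ for large $y$.

So $\Phi''$ is positive for large $x$, tends to $0$ as $x\to+\infty$, and is nonpositive for large negative $x$. Its maximum is positive and is attained on a compact set, which is finite by analyticity.

For Gaussian $Y$, put $z=\sqrt2\,x$. Let $\mu(z)$ and $V=\mu'$ be the mean and variance of the density proportional to $t^{-1/2}e^{zt-t^2/2}$ on $t>0$. Then $\Phi''=2(V-1)$. With $\theta=2\mu-z$, integration by parts followed by differentiation gives

$$
V=\tfrac12+\mu(z-\mu),\qquad V'=\mu-\theta V,\qquad V''=2V(1-V)-\theta V'. \tag{S16}
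$$

Wherever $V=1$, we have $V'=z-\mu=1/(2\mu)>0$. Hence $\{V>1\}$ is a half-line. Every stationary point on it has $V''<0$, so there is only one, and it is the global maximum. At that point $z=\mu(2-1/V)>0$. This proves $\mathcal X=\{x_G\}$, with $x_G>0$ and $\Phi''''(x_G)<0$.

To bound the height, note that $\theta>0$ for $z\le0$. At a first zero of $\theta$ we would have $\theta'=2\mu^2>0$, which is impossible. So $\theta>0$ everywhere. The function

$$
\tfrac12V'^2+\tfrac23V^3-V^2
$$

has derivative $-\theta V'^2$. It tends to $0$ as $z\to-\infty$, where all positive moments of $t$ vanish. It is therefore negative at the maximum of $V$. This gives $V<3/2$, that is, $\varphi_G<1$. ∎

### 2. The marker: Theorem 2

We use the following compactness principle. Suppose a strict inequality holds eventually along every sequence with $\varepsilon\to\varepsilon_c$ and $x\to+\infty$. Then it holds for all large $N$ on $J\cap\{x>K\}$, for some fixed $J$ and $K$. Otherwise, shrinking $J$ and increasing $K$ and $N$ would produce a violating sequence. The same applies with $x\to-\infty$, or with no condition on $x$.

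*(a)* By (S12), $\gamma_N$ increases with energy on $J\cap\{x>K\}$. By (S14), on $J\cap\{x<-K\}$ it decreases if $\rho\le2$, and it is less than $-\beta_c^2$ if $\rho>2$. In the latter case $N\delta^2$ is bounded, so (5) shows that $\gamma_N>-\beta_c^2$ at $x=x_G$. In both cases every maximizer has $|x|\le K$. We may assume $\mathcal X\subset(-K,K)$.

On this range $\varepsilon^{-2}=\hat\beta^2+O(\delta)$. Since $N\delta^3\to0$, (5) gives

$$
N\delta^2(\gamma_N+\hat\beta^2)\to\Phi''(x)
$$

uniformly, which proves (7). For $\rho\le2$, $M(N)\to-\beta_c^2<0$. For $\rho>2$, negativity follows from (S8) and $\varphi_G<1$. For $\rho\ge2$, (S15) gives $\gamma_N''<0$ in a fixed $x$-neighborhood of $x_G$, which proves uniqueness and nondegeneracy.

*(b)* Here $N\delta^3\to\infty$. Equations (5), (S12) and (S14) give $\gamma_N'>0$ eventually in all three regimes.

*(c)* Let $\bar\lambda_j=\lim_N(AN)^{2/3}\lambda_j$. By (H2) and a diagonal choice of $N$, $\bar\lambda_j\sim j^{2/3}$. Hence $u=(\sum_{j\ge1}\bar\lambda_j^{-2})^{-1/2}$ and $D\sim(AN)^{2/3}/u$. It follows that $1/(N\delta^3)\to\beta_c^6u^3/(8A^2)$, and (5) becomes

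$$
\gamma_N'\to\beta_c^3\,[2-\kappa\psi(x)] . \tag{S17}
$$

The diagonal argument, applied to the ordered and disordered limits of $\gamma_N'$, gives $\psi(+\infty)=0$ and $\psi(-\infty)=1$. Hence $1\le\Psi<\infty$.

If $\kappa\Psi<2$, the limit of $\gamma_N'$ is positive in all three regimes, and the claim follows.

If $\kappa\Psi>2$, choose $x_1<x_2$ with $\kappa\psi(x_1)>2>\kappa\psi(x_2)$. For large $N$, $\gamma_N'$ is positive at the lower energy $\hat\varepsilon-\delta x_2$ and negative at the higher energy $\hat\varepsilon-\delta x_1$. A local maximum lies between them. Its location and height follow from (5), since $\delta\asymp1/(N\delta^2)\asymp N^{-1/3}$. ∎

### 3. The specific heat: Theorem 3

Let $\rho>1$. By (S5), minimizing $1/c_N$ is the same as maximizing $D^2\ell_2/m^2$. This quantity tends to $\beta_c^2\Phi''(x)/4$ in the critical regime, tends to $0$ in the ordered regime, and is negative in the disordered regime. These three statements hold for all sequences of energies in $\mathcal I$.

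The maximum therefore tends to $\beta_c^2\varphi/4$, and the maximizers approach $\mathcal X$. Since $N/n=1+O(1/N)$ and $1/N=o(N/D^2)$, the minimum of $1/c_N$ is the right side of (8). It is positive by (S8) and $\varphi_G<1$ when $\rho\ge2$, and because $N\delta^2\to\infty$ when $\rho<2$.

For $\rho\le1$, Sec. S3.4 gives $1/c_N=1+1/Q+o(1)$ with $Q$ positive and bounded, uniformly on $\mathcal I$. ∎

## S5. Application to lattices

### 1. Spectral data

On each lattice considered, the lowest Bloch band vanishes only at $k=0$, where $\lambda(k)\sim\mathcal D|k|^\sigma$. Any other band is bounded away from zero. Counting allowed wave vectors in balls gives (H1) and (H2) with

$$
\rho=d/\sigma,\qquad A=\frac{v\,|\mathbb B^d|}{(2\pi)^d\,\mathcal D^{d/\sigma}} .
$$

Here $v$ is the volume per site and $|\mathbb B^d|$ is the volume of the unit ball. For the four-dimensional nearest-neighbor model, $A=1/(32\pi^2)$ and $D^2\sim AN\ln N$. For $\rho>2$, $D^2\sim G_2N$.

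For $d>\sigma$ we also have

$$
\hat\beta-\beta_c=O(L^{\sigma-d}). \tag{S18}
$$

To see this, split the band average of $1/\lambda(k)$ by a smooth dyadic partition of unity. The region $|k|\lesssim1/L$ contributes $O(L^{\sigma-d})$ to both the sum and the integral. A piece supported at $|k|\asymp2^{-i}$, with $2^i\le L$, has derivatives of order $p$ bounded by $C_p2^{i(\sigma+p)}$. By Poisson summation, its Riemann-sum error is $O(2^{i(\sigma-d)}(2^i/L)^{d+1})$. Summing over $i$ proves (S18).

Thus $\hat\varepsilon-\varepsilon_c$ is $O(\delta)$ for $\rho<2$ and $o(\delta)$ for $\rho\ge2$. With Theorem 2 and the simple cubic value of $\kappa$ below, this gives the table of trajectories.

For $d=3$ and $\sigma=2$, Eq. (6) becomes $\kappa=16\pi^2\beta_c^3\mathcal D^3/v^2$. Write $C_i=\cos k_i$ and $E(k)=C_1C_2+C_2C_3+C_3C_1$. Watson's integrals $I_1,I_2,I_3$ are the averages over $[0,\pi]^3$ of

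$$
\frac1{1-C_1C_2C_3},\qquad \frac1{3-E(k)},\qquad \frac1{3-C_1-C_2-C_3}.
$$

Taking $\Lambda$ to be the graph Laplacian gives the following data.

| lattice | a bond vector | $\lambda(k)$ | $\mathcal D$ | $v$ | $\beta_c$ |
|---|---|---|---|---|---|
| simple cubic | $(1,0,0)$ | $2(3-C_1-C_2-C_3)$ | 1 | 1 | $I_3/2$ |
| bcc | $(1,1,1)$ | $8(1-C_1C_2C_3)$ | 4 | 4 | $I_1/8$ |
| fcc | $(1,1,0)$ | $4(3-E(k))$ | 4 | 2 | $I_2/4$ |
| diamond | $(1,1,1)$ | $4\pm2\sqrt{1+E(2k)}$ | 2 | 8 | $I_2$ |

In the last row, the average of $1/\lambda$ over the two bands is $1/(3-E(2k))$. These data give the values of $\kappa$ in the main text. Since $\Psi\ge1$, the first part of the Corollary follows.

### 2. Flat boxes and the diamond lattice

**Lemma 3.** *Let $\Psi_R$ be the value of $\Psi$ for the shape $1\times R\times R$. Then*

$$
\limsup_{R\to\infty}\Psi_R\le1+2e^{-3}<1.1 .
$$

*Proof.* The rescaled low eigenvalues converge to a multiple of

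$$
e_{\mathbf j}=4\pi^2\big[j_1^2+(j_2^2+j_3^2)/R^2\big],\qquad \mathbf j\in\mathbb Z^3 .
$$

With $S=\sum_{\mathbf j\ne0}e_{\mathbf j}^{-2}$, the $u_j$ are the numbers $1/(\sqrt S\,e_{\mathbf j})$ in decreasing order. The $j$th smallest $e_{\mathbf j}$ is asymptotic to $(6\pi^2j/R^2)^{2/3}$, so $u^3=R^4/(36\pi^4S^{3/2})$.

Put $\eta=y/\sqrt S$. By Sec. S3.1, the limit of $X/\Delta$ is $X_\eta/\sqrt S$, where

$$
X_\eta=\frac12\sum_{\mathbf j\in\mathbb Z^3}\frac{g_{\mathbf j}^2-1}{\eta+e_{\mathbf j}} .
$$

Therefore

$$
\psi(x(y))=-\frac{R^4}{128\pi^2}\,\ell_3(X_\eta). \tag{S19}
$$

It suffices to bound (S19) along arbitrary sequences with $R\to\infty$ and $\eta>0$. We may assume that $\eta R^2$ converges in $[0,\infty]$.

*Finite limit.* Apply Lemma 2 with $\Delta=R^2$ and $a=1/(\eta R^2)$. The coefficients $\omega_{\mathbf j}$ with $j_1=0$ and $\mathbf j\ne0$ converge in $\ell^2$ to positive limits. Those with $j_1\ne0$ have squared norm $O(R^{-2})$. Thus condition (ii) holds. Either part of the lemma gives $\ell_3=O(R^{-6})$, so $\psi\to0$.

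*Infinite limit.* For fixed $j_1$, the function $(\eta+e_{\mathbf j})^{-k}$ varies by a relative amount $O(1/(R\sqrt\eta))$ over each unit square in $(j_2,j_3)$. This bound is uniform in the square and in $j_1$. We may therefore replace these two sums by integrals. With $\Sigma_k=\sum_{\mathbf j}(\eta+e_{\mathbf j})^{-k}$, we get

$$
\Sigma_2\sim\frac{R^2}{4\pi}F(\eta),\qquad \Sigma_3\sim-\frac{R^2}{8\pi}F'(\eta),
$$

where

$$
F(\eta)=\sum_{j\in\mathbb Z}\frac1{\eta+4\pi^2j^2}=\frac{\coth(\sqrt\eta/2)}{2\sqrt\eta}
$$

is the mode sum familiar from the spherical film [10].

Since $F\ge1/\eta$, we have $\alpha^2=2/(\eta^2\Sigma_2)\lesssim1/(\eta R^2)\to0$. All coefficients are positive, so Lemma 1 gives $-\ell_3\sim8\Sigma_3/\Sigma_2^3$. With $s=\sqrt\eta/2$,

$$
\psi\sim-\frac{F'}{2F^3}=\frac d{d\eta}\Big[\eta\tanh^2\frac{\sqrt\eta}2\Big]=1+\frac{s\tanh s-1}{\cosh^2s}. \tag{S20}
$$

The last fraction is at most $4(s-1)_+e^{-2s}\le2e^{-3}$. ∎

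For all sufficiently large $R$, the diamond lattice thus has

$$
\kappa\Psi_R<1.78\times1.1<2 .
$$

Theorem 2(c) now gives the second part of the Corollary. Taking a fixed $\eta$ with $s\tanh s>1$ in (S20) also shows that $\Psi_R>1$ for large $R$. The finite-size threshold $\kappa=2/\Psi$ is then strictly below the value $\kappa=2$ at which the infinite-volume slope $\gamma_\infty'(\varepsilon_c^+)=(2-\kappa)\beta_c^3$ changes sign.
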